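\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem*{example}{Example}

\title{Disc invariants of $[\mathbb{C}^3/\mathbb{Z}_4]$: one localization and the mirror theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

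\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brini and Cavalieri that identifies the asymmetric disc potential of $[\bbC^3/\bbZ_4]$ with an abelian integral on the mirror curve. No closed mirror theorem is assumed. A single Atiyah--Bott computation on $\Mbar_{0,n}(\bbP^1,1)$ shows that shifting the torus weights has the same effect as differentiating in the closed moduli, and this determines both the mirror map and the invariants. The comparison with the mirror curve then reduces to the multinomial theorem, for all winding numbers and insertions at once.
\end{abstract}

\maketitle

\section{Introduction}

Open string mirror symmetry predicts that the holomorphic discs ending on certain Lagrangians in a toric Calabi--Yau threefold are counted by an abelian integral on a plane curve \cite{AV}. The prediction extends to orbifold points of the K\"ahler moduli space \cite{BKMP,BT}. Building on Katz and Liu \cite{KL}, Brini and Cavalieri \cite{BC} defined the relevant counts for $[\bbC^3/\bbZ_n]$ by localization. They proved the prediction for $[\bbC^3/\bbZ_4]$ in the \emph{asymmetric} case, where the Lagrangian meets an axis on which the group acts effectively. Our purpose is to simplify the proof of their result.

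\begin{thm}[Brini--Cavalieri]\label{thm:intro}
After substitution of the mirror map, the asymmetric disc potential of $[\bbC^3/\bbZ_4]$ at framing $1$ and the analytic part of its $B$-model counterpart agree in every winding number $d\geq1$, up to the sign $(-1)^{\fl{d/4}}$.
\end{thm}

The proofs known to us have two stages. The first is to quote a closed mirror theorem, which evaluates the equivariant $J$-function. In \cite{BC} this is the theorem of Coates, Corti, Iritani and Tseng \cite{CCIT09}, which rests on orbifold quantum Riemann--Roch \cite{Ts} and on the geometry of Givental's Lagrangian cone. The second stage is a comparison of series. In \cite{BC} it involves eight double sums, two for each residue of $d$ modulo $4$, and three separate arguments according to the insertions present. Fang, Liu and Tseng \cite{FLT} later treated all semi-projective toric Calabi--Yau $3$-orbifolds, starting from the mirror theorem for toric stacks \cite{CCIT15}. See also \cite{KZ} for the orbifold vertex and \cite{FLYZ} for fractional framings.

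Here the first stage is replaced by one localization on a smooth projective variety, followed by a degree count. The second becomes the extraction of a constant term. Beyond the definition of the invariants, we use only basic properties of twisted stable maps (properness, Riemann--Roch on a twisted curve and the string equation \cite{AGV}) and the Atiyah--Bott formula \cite{AB}. We need no Grothendieck--Riemann--Roch computation, Lagrangian cone, virtual localization or Lagrange inversion.

The ideas have the following sources. Shift operators go back to \cite{Se,OP,BMO}. Obtaining the $I$-function from their flow is the method of Iritani \cite{Ir} for toric manifolds, which is the work closest to ours; Lemma~\ref{lem:loc} is an orbifold analogue of \cite[Theorem 3.14]{Ir}. Related operators for orbifolds appear in \cite{TW,Go}. Localization on maps to gerbes over $\bbP^1$ was introduced by Cadman and Cavalieri \cite{CC}, who derived recursions for $[\bbC^3/\bbZ_3]$ from it. Our constant term identity is Jensen's formula, familiar in local mirror symmetry through Mahler measures \cite{MOY}. What we add is the observation that gerbes realize the \emph{fractional} shifts attached to the two classes of age one, and that their flow can be started at the orbifold point itself, where the $J$-function is trivial. The asymptotic existence problem which is the technical core of \cite{Ir} therefore does not arise.

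\subsection{Plan of the paper}
Section~\ref{sec:A} recalls the disc invariants and computes the $J$-function. Section~\ref{sec:B} expands the $B$-model potential. The two are compared in Section~\ref{sec:main}.

\section{The $A$-model side}\label{sec:A}

\subsection{Disc invariants following Brini and Cavalieri}

\subsubsection{Hodge classes}\label{sec:hodge}
Let $\bbZ_4$ act on $\bbC^3$ with characters $(\alpha_0,\alpha_1,\alpha_2)=(1,2,1)$. Write $\fr{x}$ for the fractional part of $x$, and for $k\in\bbZ/4\bbZ$ put
\[
q_j(k)=\fr{\alpha_jk/4},\qquad q(k)=(q_0(k),q_1(k),q_2(k)),\qquad \age(k)=\sum_jq_j(k).
\]
Thus $q(1)=(\frac14,\frac12,\frac14)$ and $q(2)=(\frac12,0,\frac12)$, and the classes $k=0,1,2,3$ have ages $0,1,1,2$. We write $\one_k$ and $\tau_k$ for the inertia class and the co-ordinate called $\one_{k/4}$ and $\tau_{k/4}$ in \cite{BC}. The torus weights $s=(s_0,s_1,s_2)$ are independent variables unless we specialize them explicitly.

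A genus zero twisted stable map to $B\bbZ_4$ is a marked twisted curve $C$ with a fourth root $L$ of $\cO_C$. A mark, or a branch of a node, has \emph{type} $k$ if $L$ has age $\fr{k/4}$ there. The two branches of a node have opposite types. For types $k_1,\dots,k_N$ with $N\geq2$, let $\cM(k_1,\dots,k_N)$ be the moduli stack with marks of these types and one further mark $p$, necessarily of type $-\sum k_i$.

On a tree of rational curves, the types of the marks determine those of the nodes, and the root then exists and is unique up to isomorphism. The proper map $\cM(k_1,\dots,k_N)\to\Mbar_{0,N+1}$ is therefore bijective on points, and so identifies rational cohomology. \emph{We always integrate over $\Mbar_{0,N+1}$}; this gives four times the integral over the stack.

Set $L_j=L^{\otimes\alpha_j}$, and let $L_j(-p)$ be the sheaf of sections vanishing at $p$. It has no global sections. Indeed, on a component where a line bundle has degree $\leq0$, a section with a zero vanishes identically, and $C$ is connected. Hence the spaces $H^1(C,L_j(-p))$ form a vector bundle, of rank $\fl{\sum_iq_j(k_i)}$ by Riemann--Roch. Giving $L_j$ the weight $s_j$, we define the equivariant Euler class
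\begin{equation}\label{eq:Lambda}
\Lambda_p(s)=\prod_{j=0}^2e\big(H^1(C,L_j(-p))\big).
\end{equation}
It is a polynomial in $s$.

For $\bk=(k_1,\dots,k_N)\in\{1,2\}^N$, write $|\bk|=\sum k_i$ and $\tau_\bk=\prod\tau_{k_i}$. The small $J$-function is
\begin{equation}\label{eq:J}
J=\sum_{k\in\bbZ/4\bbZ}J_k(\tau;s,z)\one_k
=z\one_0+\tau_1\one_1+\tau_2\one_2+\sum_{N\geq2}\sum_{\bk}\frac{\tau_\bk}{N!}\,\one_{|\bk|}\int_{\cM(\bk)}\frac{\Lambda_p(s)}{z-\psi_p}.
\end{equation}
Its components lie in the ring $\mathcal A=\bbQ[s,z,z^{-1}][[\tau_1,\tau_2]]$. We write $O(z^{-1})$ for a series containing only negative powers of $z$. In \eqref{eq:J} the class $\Lambda_p$ has degree $N-\age(|\bk|)$ and the moduli space has dimension $N-2$, so
\begin{equation}\label{eq:hom}
J_k\ \text{ is homogeneous of degree }1-\age(k)\text{ in }(s,z).
\end{equation}

\subsubsection{The disc potential}
The asymmetric brane at framing $1$ corresponds to the weights $s^\circ=(\frac14,-\frac12,\frac14)$, with $\hbar=1$. For a winding number $d\geq1$ put
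\[
\ell=\fl{d/4},\qquad h=\lceil d/2\rceil=2\ell+\age(d).
\]
The disc function of \cite{BC} is
\begin{equation}\label{eq:D}
D(d)=\frac{d^{-\age(d)}}{\ell!}\left.\frac{\Gamma(ds_1+\fr{d/4}+d/4)}{\Gamma(ds_1-\fr{d/2}+1)}\right|_{s_1=-1/2}
=(-1)^{h-\ell-1}\,d^{-\age(d)}\,\frac{(h-1)!}{\ell!^2}.
\end{equation}
Here the ratio of Gamma functions is a polynomial in $s_1$, with value $\prod_{i=1}^{h-\ell-1}(i-h)$ at $s_1=-\frac12$.

\begin{defn}[\cite{BC}]
The \emph{$A$-model disc potential} is
\begin{equation}\label{eq:FA}
F^A(\tau,w)=\sum_{d\geq1}D(d)\,J_d(\tau;s^\circ,1/d)\,w^d .
\end{equation}
\end{defn}

\begin{rem}
The localization formula of \cite{BC} defines a disc invariant as $4\delta_0\delta_1\delta_2D(d)$ times the stack integral of a triple Hodge class against $(1/d-\psi_p)^{-1}$. Here $\delta_j=s_j$ if $q_j(d)=0$, and $\delta_j=1$ otherwise. As usual the Hodge class means $\prod_je(H^1(L_j))/e(H^0(L_j))$; the denominator matters only when $\one_1$ is not inserted. By the sequence $0\to L_j(-p)\to L_j\to L_j|_p\to0$, its product with $\delta_0\delta_1\delta_2$ is $\Lambda_p$. So \eqref{eq:FA} is the generating function of those invariants, with the same unstable terms. The series in \cite{BC} are printed with $w^d/d!$, but the theorem concerns the normalization $w^d$, as the last display of its proof there shows.
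\end{rem}

\subsection{Shifting the torus weights}

\subsubsection{The operators}
For rational $x\geq0$ let
\[
[u]_x=\prod_{i=1}^{\fl{x}}\big(u-(x-i)z\big).
\]
Listing the factors shows that, for $x,y\geq0$,
\begin{equation}\label{eq:concat}
[u-yz]_x\,[u]_{\fr{x}+y}=[u]_{x+y}.
\end{equation}
For $c\in\{0,1,2\}$ define the \emph{shift operator} $T_c$ on $\bigoplus_k\mathcal A\one_k$ by
\begin{equation}\label{eq:T}
T_c\big(f(\tau;s,z)\one_k\big)=f\big(\tau;s-q(c)z,z\big)\prod_{j=0}^2[s_j]_{q_j(k)+q_j(c)}\;\one_{k+c}.
\end{equation}
In particular $T_0$ is the identity. Call $o$ the first mark of $\cM(k,\bk)$, and define two $\mathcal A$-linear operators by
\begin{align*}
S\one_k&=\one_k+\sum_{N\geq1}\sum_\bk\frac{\tau_\bk}{N!}\,\one_{k+|\bk|}\int_{\cM(k,\bk)}\frac{\Lambda_p(s)}{z-\psi_p},\\
R\one_k&=\one_k+\sum_{N\geq1}\sum_\bk\frac{\tau_\bk}{N!}\,\one_{k+|\bk|}\int_{\cM(k,\bk)}\frac{\Lambda_p(s)}{-z-\psi_o}.
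\end{align*}
Both have the form $\mathrm{id}+O(z^{-1})$. Moreover
\begin{equation}\label{eq:SJ}
S\one_0=J/z,\qquad S\one_1=\partial_{\tau_1}J,\qquad S\one_2=\partial_{\tau_2}J.
\end{equation}
The first equality is the string equation, and the other two hold by definition.

\subsubsection{The localization}

\begin{lemma}\label{lem:loc}
For $c\in\{0,1,2\}$ and every $k$, the series $RT_cS\one_k$ contains no negative power of $z$.
\end{lemma}

\begin{proof}
Let $\bbC^*$ act on $\bbP^1$ with tangent weights $z$ at $0$ and $-z$ at $\infty$. Let $\cG\to\bbP^1$ be the gerbe of fourth roots of $\cO(-c)$, and let $L$ be its universal root. The line bundle $L_j=L^{\otimes\alpha_j}\otimes\cO(\fl{\alpha_jc/4})$ has degree $-q_j(c)\leq0$. After passing to a finite cover of $\bbC^*$, we linearize $L_j$ with weight $s_j$ at $\infty$. Its weight at $0$ is then $s_j-q_j(c)z$.

Fix $\bk\in\{1,2\}^N$, with $N\geq0$. Consider genus zero twisted stable maps to $\cG$, of degree one over $\bbP^1$, with a mark $o$ of type $k$, with $N$ marks of types $\bk$, and with a mark $p$ of type $-(k+c+|\bk|)$. The last type is the one for which $\deg L$ minus the sum of the ages is an integer. As in Section~\ref{sec:hodge}, the moduli stack maps properly and bijectively to the smooth projective variety $\Mbar_{0,N+2}(\bbP^1,1)$, and the sheaves $L_j(-p)$ have no sections. So \eqref{eq:Lambda} defines a rational equivariant class on this variety, and
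\[
Z_\bk=\int_{\Mbar_{0,N+2}(\bbP^1,1)}\ev_o^*[0]\;\ev_p^*[\infty]\;\Lambda_p
\]
is a polynomial in $s$ and $z$. By the Atiyah--Bott formula, $Z_\bk$ is the sum over fixed loci of the integrals of the restricted class divided by the Euler class of the normal bundle.

The contributing fixed loci are indexed by the partitions $\{1,\dots,N\}=A\sqcup B$. The curve is a chain $C_0\cup E\cup C_\infty$. The component $E$ has degree one, and we call $x$ and $y$ its points over $0$ and $\infty$. The contracted curve $C_0$ is attached at $x$ and carries $o$ and $A$. The contracted curve $C_\infty$ is attached at $y$ and carries $B$ and $p$. If $A$ is empty, then $C_0$ is absent and $o=x$. If $B$ is empty, then $C_\infty$ is absent and $p=y$. Put $k'=k+|\bk_A|$. On $E$ the points $x$ and $y$ have types $k'$ and $-(k'+c)$. Hence $C_0$ varies in $\cM(k,\bk_A)$, with last mark $x$, and $C_\infty$ varies in $\cM(k'+c,\bk_B)$, with first mark $y$. The contributions are as follows, where factors belonging to an absent curve are omitted.

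\begin{itemize}
\item \textbf{Normal bundle.} Moving $x$ and $y$ along $E$ gives the weights $z$ and $-z$, which cancel the two evaluation classes. Smoothing the nodes gives the denominators $z-\psi_x$ and $-z-\psi_y$.

\item \textbf{Contracted curves.} Filter $L_j(-p)$ by the sections supported on $C_0$ and on $C_0\cup E$. The graded pieces are
\[
L_j|_{C_0}(-x),\qquad L_j|_E(-y),\qquad L_j|_{C_\infty}(-p).
\]
None of them has global sections, so $\Lambda_p$ restricts to the product of the Euler classes of their first cohomology groups. The first and last pieces give $\Lambda_x(s-q(c)z)$ and $\Lambda_p(s)$.

\item \textbf{The component $E$.} The sections of $L_j$ on $E\setminus\{x,y\}$ have a basis of monomials $\sigma_\beta$, where $\beta\in q_j(k'+c)+\bbZ$. Measured in co-ordinates on the coarse curve, $\sigma_\beta$ vanishes to order $-\beta$ at $y$ and to order $\beta-q_j(c)$ at $x$. Its weight is $s_j-\beta z$. In \v{C}ech cohomology, $H^1(E,L_j(-y))$ has a basis formed by the $\sigma_\beta$ that neither vanish at $y$ nor are regular at $x$, that is, by those with $0\leq\beta<q_j(c)$. If $q_j(k')+q_j(c)<1$ there is no such $\beta$. Otherwise the only one is $q_j(k')+q_j(c)-1$. In both cases the Euler class is $[s_j]_{q_j(k')+q_j(c)}$.
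\end{itemize}

Therefore
\[
Z_\bk=\sum_{A\sqcup B}\left(\int_{\cM(k,\bk_A)}\frac{\Lambda_x(s-q(c)z)}{z-\psi_x}\right)\prod_{j=0}^2[s_j]_{q_j(k')+q_j(c)}\left(\int_{\cM(k'+c,\bk_B)}\frac{\Lambda_p(s)}{-z-\psi_y}\right),
\]
where the integral attached to an empty set is $1$. Multiplying by $\tau_\bk\one_{k+c+|\bk|}/N!$ and summing over $N$ and $\bk$, we obtain $RT_cS\one_k$ on the right.
\end{proof}

\subsubsection{The $J$-function}
We can now recover the case of the formula of \cite{CCIT09} that is quoted in \cite{BC}.

\begin{prop}\label{prop:J}
There are series $\tau_1(a,b),\tau_2(a,b)\in\bbQ[[a,b]]$ without constant term such that
\begin{equation}\label{eq:I}
J(\tau(a,b);s,z)=\sum_{m,n\geq0}\frac{a^mb^n}{m!\,n!\,z^{m+n-1}}\,[s_0]_{\frac{m+2n}4}\,[s_1]_{\frac m2}\,[s_2]_{\frac{m+2n}4}\;\one_{m+2n}.
\end{equation}
\end{prop}

\begin{proof}
We have $RS=\mathrm{id}+O(z^{-1})$, so Lemma~\ref{lem:loc} with $c=0$ gives $RS=\mathrm{id}$. As these are square matrices over $\mathcal A$, also $SR=\mathrm{id}$.

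Now let $c\in\{1,2\}$, and put $f=T_cS\one_0=T_cJ/z$. The product of brackets in \eqref{eq:T} has degree $\age(k)+1-\age(k+c)$. By \eqref{eq:hom}, the components $f_0,f_1,f_2,f_3$ are therefore homogeneous in $(s,z)$, of degrees $1,0,0,-1$. They involve no negative powers of the $s_j$. Moreover $f_0$ is divisible by $s_0s_2$, because $q_j(-c)+q_j(c)=1$ for $j=0,2$. It follows that
\[
f=v_1\one_1+v_2\one_2+O(z^{-1}),\qquad v_1,v_2\in\bbQ[[\tau_1,\tau_2]].
\]
The same expansion holds for $Rf$, and Lemma~\ref{lem:loc} forces $Rf=v_1\one_1+v_2\one_2$. Applying $S$ and using \eqref{eq:SJ}, we find that the vector field $V_c=v_1\partial_{\tau_1}+v_2\partial_{\tau_2}$ satisfies
\begin{equation}\label{eq:flow}
V_cJ=z^{-1}T_cJ .
\end{equation}

The vector fields $V_1,V_2$ do not involve $s$, so they commute with $T_1$ and $T_2$. Iterating \eqref{eq:flow} gives $V_1^mV_2^nJ=z^{-m-n}T_2^nT_1^mJ$. By the Leibniz rule, $g\mapsto(e^{aV_1}e^{bV_2}g)|_{\tau=0}$ is a continuous ring homomorphism $\bbQ[[\tau_1,\tau_2]]\to\bbQ[[a,b]]$. It is thus a substitution $\tau=\tau(a,b)$, with $\tau(0,0)=0$. Since $J|_{\tau=0}=z\one_0$, we get
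\[
J(\tau(a,b);s,z)=\sum_{m,n\geq0}\frac{a^mb^n}{m!\,n!\,z^{m+n-1}}\,T_2^nT_1^m\one_0 .
\]
Finally, $T_2^nT_1^m\one_0=\prod_j[s_j]_{mq_j(1)+nq_j(2)}\,\one_{m+2n}$ by \eqref{eq:concat} and induction.
\end{proof}

\section{The $B$-model side}\label{sec:B}

\subsection{The mirror map}
By \eqref{eq:J}, the series $\tau_k(a,b)$ is the coefficient of $z^0\one_k$ in \eqref{eq:I}. Writing $\gamma(x)=\prod_{i=1}^{\fl x}(i-x)$, we obtain
\begin{equation}\label{eq:mm}
\tau_k(a,b)=\sum_{m+2n\equiv k\ (\mathrm{mod}\ 4)}\gamma\Big(\frac{m+2n}4\Big)^2\,\gamma\Big(\frac m2\Big)\,\frac{a^mb^n}{m!\,n!},\qquad k=1,2.
\end{equation}
This is the closed mirror map used in \cite{BC}, where $a$ and $b$ are called $a_{1/4}$ and $a_{1/2}$. Explicitly, $\tau_2=2\arcsin(b/2)$ and
\[
\tau_1=\Big(1+\frac{b^2}{32}+\frac{25b^4}{6144}+\cdots\Big)a-\Big(\frac b{192}+\frac{25b^3}{18432}+\cdots\Big)a^3+\cdots .
\]

\subsection{The disc potential as a constant term}
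For the asymmetric brane at framing $1$, the mirror curve is
\[
V+V^{-1}=b+aU^{-1}+U^{-2},
\]
the open mirror map is $w=U$, and the disc potential is a primitive of $\log V\,dw/w$. On the branch chosen in \cite{BC}, the function $Y=w^2V$ is the solution in $1+w\,\bbQ[a,b][[w]]$ of
\begin{equation}\label{eq:curve}
Y+w^4/Y=1+aw+bw^2 .
\end{equation}
Replacing $V$ by $Y$ removes a multiple of $(\log w)^2$ from the primitive, and this is its non-analytic part.

\begin{defn}
The \emph{analytic part of the $B$-model disc potential}, in positive winding numbers, is
\[
F^B(a,b,w)=\int_0^w\log Y\,\frac{dw}w .
\]
\end{defn}

\begin{lemma}\label{lem:B}
For $d\geq1$, the coefficient of $w^d$ in $F^B$ is
\begin{equation}\label{eq:FB}
F^B_d(a,b)=\frac1d\sum_{\substack{m,n,r\geq0\\ m+2n+4r=d}}(-1)^{\nu-1}\frac{(\nu-1)!}{m!\,n!\,r!^2}\,a^mb^n,\qquad \nu=m+n+2r .
\end{equation}
\end{lemma}

\begin{proof}
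By \eqref{eq:curve}, in $\bbQ[a,b,t,t^{-1}][[w]]$ we have
\[
1+aw+bw^2-w^2t-w^2t^{-1}=Y\,(1-w^2t/Y)\,(1-w^2t^{-1}/Y).
\]
Take logarithms and extract the coefficient of $t^0$. On the right we get $\log Y$, since the other two logarithms contain only positive, respectively only negative, powers of $t$. On the left, expand $\log(1+X)=\sum_{\nu\geq1}(-1)^{\nu-1}X^\nu/\nu$ by the multinomial theorem, and keep the terms in which $t$ and $t^{-1}$ are chosen the same number $r$ of times. Integration against $dw/w$ supplies the factor $1/d$.
\end{proof}

\section{The mirror theorem for $[\bbC^3/\bbZ_4]$}\label{sec:main}

Let $F^A_d$ be the coefficient of $w^d$ in \eqref{eq:FA}. The precise form of Theorem~\ref{thm:intro} is the following.

\begin{thm}\label{thm:main}
Under the mirror map \eqref{eq:mm}, for every $d\geq1$,
\[
F^A_d(\tau(a,b))=(-1)^{\fl{d/4}}F^B_d(a,b).
\]
\end{thm}

\begin{proof}
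By \eqref{eq:hom} and \eqref{eq:D},
\begin{equation}\label{eq:last}
F^A_d(\tau)=(-1)^{h-\ell-1}\,\frac{(h-1)!}{d\;\ell!^2}\;J_d\Big(\tau;\big(\tfrac d4,-\tfrac d2,\tfrac d4\big),1\Big).
\end{equation}
The terms of \eqref{eq:I} that contribute to $J_d$ have $d=m+2n+4r$ for some $r\in\bbZ$. At $z=1$ and $s_0=s_2=d/4$, the first and third brackets both equal
\[
\prod_{i=1}^{\ell-r}(r+i)=
\begin{cases}
\ell!/r!&\text{if }r\geq0,\\
0&\text{if }r<0.
\end{cases}
\]
So we may assume $r\geq0$. Put $\nu=m+n+2r=(d+m)/2$, so that $\fl{m/2}=\nu-h$. At $s_1=-d/2$ the middle bracket equals
\[
\prod_{i=1}^{\nu-h}(i-\nu)=(-1)^{\nu-h}\frac{(\nu-1)!}{(h-1)!}.
\]
On substituting in \eqref{eq:last}, the factors $\ell!^2$ and $(h-1)!$ cancel. The coefficient of $a^mb^n$ in $F^A_d(\tau(a,b))$ is thus
\[
(-1)^{\ell}\,\frac{(-1)^{\nu-1}(\nu-1)!}{d\;m!\,n!\,r!^2},
\]
which is $(-1)^\ell$ times its coefficient in \eqref{eq:FB}.
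\end{proof}

\begin{example}
In low winding numbers the theorem reads
\[
F^A=aw+\Big(\frac b2-\frac{a^2}4\Big)w^2+\Big(\frac{a^3}9-\frac{ab}3\Big)w^3+\Big(\frac14+\frac{b^2}8-\frac{a^2b}4+\frac{a^4}{16}\Big)w^4+\cdots .
\]
The quadratic terms can be checked from the definition, because $\Mbar_{0,3}$ is a point and $(\tau_1,\tau_2)=(a,b)$ modulo cubic terms. For $\bk=(1,1),(1,2),(2,2)$ we have $\Lambda_p=s_1,\,1,\,s_0s_2$. Since $D(2)=\frac12$, $D(3)=-\frac19$ and $D(4)=1$, formula \eqref{eq:FA} gives $-\frac14\tau_1^2w^2$, $-\frac13\tau_1\tau_2w^3$ and $\frac18\tau_2^2w^4$, as it should.
\end{example}

\end{document}
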